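\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and conventions}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fJ}{\mathfrak{J}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Moduli spaces of abelian fourfolds]
{Coverings of curves of genus three and five and the moduli spaces of
non-principally polarized abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

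\begin{abstract}
We determine which of the thirteen moduli spaces $\A_4(1,d_2,d_3,d_4)$ of
polarized abelian fourfolds with $d_4\leq 4$ are unirational. Eleven are, and
eight of these cases are new, among them $\A_4(1,1,2,2)$ and $\A_4(1,1,1,3)$.
The other two, $\A_4(1,1,3,3)$ and $\A_4(1,1,4,4)$, have positive geometric
genus. The parametrizations come from rational families of double coverings of
plane quartics and of \'etale triple coverings of curves of genus five. The
obstructions are theta series built from the Cayley form. They also show that
for $g\geq 5$ the space $\A_g(D)$ is not rationally connected unless it is
isomorphic to some $\A_g(1,\dots,1,n)$.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is concerned with the unirationality of the moduli space $\A_g(D)$
of abelian varieties of dimension $g\geq 4$ with a polarization of type
$D=(d_1,\dots,d_g)$. For principal polarizations the space is unirational when
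$g=4$ \cite{Cl} and $g=5$ \cite{Do}, and it is not when $g=6$ \cite{DSS}. Much
less is known for other polarizations. Surfaces are studied for instance in
\cite{Gr,GP}, and Kanev proved that $\A_3(1,1,d)$ is unirational for $d\leq 4$
\cite{K1,K2}. For $g\geq 4$ the only known non-principal unirational examples
seem to be $\A_4(1,2,2,2)$, due to Bardelli, Ciliberto and Verra \cite{BCV},
and the isomorphic space $\A_4(1,1,1,2)$. The next case, $\A_4(1,1,2,2)$, was
studied by Porru and Alaoui Soulimani \cite{PA}, who record its unirationality
and its Kodaira dimension as open. In the opposite direction, Tai proved that
$\A_g(D)$ is of general type for all $D$ if $g\geq 16$ and for certain $D$ if
$g\geq 8$ \cite{Ta}. Horinaga and Maeda \cite{HM} obtained general type for all
$D$ when $g=12$, and positive geometric genus when $g=11$ or $15$.

Our first main result settles the question for all fourfolds with $d_1=1$ and
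$d_4\leq 4$ (Theorem~\ref{main}). \emph{The space $\A_4(D)$ is unirational for}
\begin{gather*}
D=(1,1,2,2),\ (1,1,1,3),\ (1,3,3,3),\ (1,1,1,4),\\
(1,4,4,4),\ (1,1,2,4),\ (1,2,4,4),\ (1,2,2,4),
\end{gather*}
\emph{and it has positive geometric genus for $D=(1,1,3,3)$ and $(1,1,4,4)$.}
The second main result holds in every dimension (Theorem~\ref{forms}). \emph{If
$g=4$ and $d_3\geq 3d_2$, or if $g\geq 5$ and $d_2\neq d_{g-1}$, then the smooth
projective models of $\A_g(D)$ carry a nonzero holomorphic form of degree
$4g-6$.} For example $\A_5(1,1,1,2,2)$ is not unirational. It follows that for
$g\geq 5$ only the spaces $\A_g(1,\dots,1,n)$ can be rationally connected
(Corollary~\ref{cyclic}). We do not decide those cases, not even
$\A_5(1,1,1,1,2)$.

As in \cite{BCV,K1,K2}, unirationality is proved by finding a rational family
of coverings whose Prym mapping is dominant. Our families carry in addition a
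finite subgroup of the Prym variety, and we divide by it. For exponents $2$ and
$4$ this is short, since the dominance is known (Section~\ref{s2}). For
exponent $3$ we use Clemens' six-nodal quartic double solids \cite{Cl}. We
require one plane section of the quartic to be tricuspidal, which produces an
\'etale triple covering of the discriminant curve. The resulting family is
rational and has exactly ten moduli, and a residue computation shows that it is
dominant (Section~\ref{s3}).

The holomorphic forms are constructed in Section~\ref{s4}. The use of harmonic
theta series for this purpose goes back to Freitag \cite{Fr} and Weissauer
\cite{We}, and theta series of lattice chains were introduced by B\"ocherer and
Schulze-Pillot \cite{BS}. The new point is the proof of non-vanishing. It rests
on a congruence for the Cayley form on the integral octonions and, in one case,
on the unirationality of $\A_4(1,1,2,2)$.

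\begin{notation}
The base field is $\C$. The kernel of a polarization $L$ is denoted by $K(L)$.
We write $\omega=e^{2\pi i/3}$. A holomorphic form on a variety means one on a
smooth projective model. Unirational varieties are rationally connected, and
rationally connected varieties have no nonzero holomorphic forms of positive
degree.
\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}\label{fold}
We allow the $d_i$ to be positive rational numbers with $d_{i+1}/d_i\in\Z$, and
we also write $D$ for the diagonal matrix with these entries. The lattice
$\Lambda=\Z^g\oplus D\Z^g$ in the standard symplectic space has a basis
$e_i,f_i$ with $\langle e_i,f_i\rangle=d_i$. If $\Gamma_D\subset Sp_{2g}(\Q)$ is
its stabilizer, then $\A_g(D)=\Gamma_D\backslash\mathfrak{H}_g$. Proportional
types give the same space. The dual lattice $\Lambda^*$ has the same
stabilizer, whence the isomorphism of Birkenhake and Lange \cite{BL}
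\begin{equation}\label{dual}
\A_g(d_1,\dots,d_g)\cong\A_g(d_g^{-1},\dots,d_1^{-1}).
\end{equation}

Fix a prime $p$ and an integer $k$, and let $n_i=v_p(d_i)$. Replace
$\Lambda_p=\Lambda\otimes\Z_p$ by $p^k\Lambda_p^*$, by
$\Lambda_p+p^k\Lambda_p^*$ or by $\Lambda_p\cap p^k\Lambda_p^*$, and change
nothing at the other primes. Up to order the $n_i$ are replaced by
\[
2k-n_i,\qquad \min(n_i,2k-n_i),\qquad \max(n_i,2k-n_i)
\]
respectively. The new lattice is preserved by $\Gamma_D$. So we obtain a
dominant morphism $\A_g(D)\to\A_g(D')$, which is an isomorphism in the first
case. We call the other two operations \emph{folding at $p$}. By repeated
folding one can make the $n_i$ differ by at most one.
\end{block}

\begin{lem}\label{quot}
Let $(P,L)$ be a polarized abelian fourfold and $H\subset P$ a finite subgroup.
A rational multiple of $L$ descends to a polarization of $P/H$ of the following
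type.
\begin{enumerate}
\item If $L$ is principal and $|H|=3$, the type is $(1,3,3,3)$.
\item If $L$ has type $(1,2,2,2)$, $|H|=2$ and $H\not\subset K(L)$, the type is
$(1,4,4,4)$.
\item If $L$ has type $(1,2,2,2)$ and $H$ is a line, a non-isotropic plane or a
non-isotropic $3$-space in the symplectic space $K(L)\cong\mathbb{F}_2^6$, the
type is $(1,1,2,2)$, $(1,2,4,4)$ or $(1,2,2,4)$ respectively.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2) the group $H$ is generated by $v/p$, where $p=|H|$ and
$v\in\Lambda$ may be chosen with $\langle v,\Lambda\rangle=\Z$. Then $v$ lies in
a unimodular hyperbolic plane, which splits off. So $\Lambda+\Z v/p$ has type
$(1/p,d_2,d_3,d_4)$. In (3) the group $\Gamma_D$ maps onto
$Sp_6(\mathbb{F}_2)$. By Witt's theorem we may assume that $H$ is generated by
$e_2/2$, by $e_2/2,f_2/2$, or by $e_2/2,f_2/2,e_3/2$. The types are then
$(1,1,2,2)$, $(\frac12,1,2,2)$ and $(\frac12,1,1,2)$.
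\end{proof}

\noindent
Isogeny classes are countable. So if a family of polarized fourfolds has ten
moduli, its quotient by a family of finite subgroups also has ten moduli, and
dominates the corresponding $\A_4(D)$.

\begin{lem}\label{gen}
The group $\Gamma_D$ is generated by
$\sigma=\left(\begin{smallmatrix}0&-D^{-1}\\ D&0\end{smallmatrix}\right)$ and
the translations $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$,
where $S$ is symmetric and $SD$ is integral.
\end{lem}
\begin{proof}
We may assume $d_1=1$. The subgroup $G$ generated by these elements contains the
group $SL_2(\Z)$ of each plane $\Z e_i+\Z f_i$. Let $\Lambda'$ be the orthogonal
complement of $e_1,f_1$. For $w\in\{e_1,f_1\}$ and $v\in\Lambda'$ put
\[
E(w,v)x=x+\langle x,w\rangle v+\langle x,v\rangle w.
\]
The map $E(e_1,e_j)$ is a translation, and $E(w,v)$ is additive in $v$ up to
transvections along $w$. Hence all $E(w,v)$ lie in $G$.

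Let $\gamma\in\Gamma_D$. Modifying $\gamma$ by $G$ we may assume
$\gamma e_1=ae_1+u$ with $u\in\Lambda'$. Since
$\langle\gamma e_1,\Lambda\rangle=\Z$, there is $v\in\Lambda'$ with
$\langle u,v\rangle$ prime to $a$. Applying $E(f_1,v)$ and $SL_2(\Z)$ we reach
$e_1+u'$ with $u'\in\Lambda'$, and $E(f_1,-u')$ takes this vector to $e_1$. Now
$\gamma f_1=f_1+be_1+u''$, and $E(e_1,u'')$ followed by a transvection takes it
to $f_1$. One concludes by induction on $g$.
\end{proof}

\section{Double coverings of plane quartics}\label{s2}

\begin{block}
Let $\mathcal{R}_{3,4}$ be the moduli space of triples $(C,\eta,B)$, where $C$
has genus $3$, $\eta\in Pic^2C$ and $B\in|\eta^2|$ is reduced. It is irreducible
of dimension $10$. A triple defines a double covering $\pi:\tilde C\to C$
branched along $B$. Its Prym variety $P=Ker\,Nm_\pi$ has a polarization $L$ of
type $(1,2,2,2)$, and $\pi^*:J(C)[2]\to K(L)$ is a symplectic isomorphism
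\cite{Mu}. The Prym mapping $\mathcal{R}_{3,4}\to\A_4(1,2,2,2)$ is dominant
\cite{BCV,NR}.
\end{block}

\begin{pro}\label{steiner}
The spaces $\A_4(1,1,2,2)$, $\A_4(1,2,4,4)$ and $\A_4(1,2,2,4)$ are
unirational.
\end{pro}
\begin{proof}
Let $C$ be a smooth plane quartic and let $\mu\in J(C)[2]$ be nonzero. There are
six pairs $\{\theta,\theta+\mu\}$ of odd theta characteristics. If
$\theta_1,\theta_2,\theta_3$ belong to different pairs, then
$\theta_2-\theta_1$ and $\theta_3-\theta_1$ span a non-isotropic plane $\Pi$
orthogonal to $\mu$ (see \cite{Dol}, \S5.4 and \S6.1). Let $l_i,m_i$ be
equations of the bitangents which correspond to $\theta_i,\theta_i+\mu$. The
three sections $\sqrt{l_im_i}$ of $K_C+\mu$ are pairwise independent, and
$h^0(K_C+\mu)=2$. After scaling, their sum is zero. So $C$ has the classical
equation
\begin{equation}\label{riemann}
(l_1m_1+l_2m_2-l_3m_3)^2=4\,l_1m_1l_2m_2 .
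\end{equation}
Choose three general points $P_1,P_2,P_3\in C$ and take them as the coordinate
points. Then
\[
l_i(P_j)\,m_i(P_j)=a_{ij}^2,\qquad a_{1j}+a_{2j}+a_{3j}=0
\]
for suitable numbers $a_{ij}$.

Conversely, the numbers $l_i(P_j)$ and $a_{ij}$ vary in a vector space, and in
general they determine the $m_i$. So a dense open subset $T_0$ of this vector
space parametrizes smooth quartics \eqref{riemann}, together with three points
and with the classes $\mu,\theta_1,\theta_2,\theta_3$. Put
$\eta=2P_1+P_2+P_3-\theta_1$. When the $P_j$ vary on a fixed curve, $\eta$ fills
a dense subset of $Pic^2C$. Hence the $\PP^1$-bundle with fibers $|\eta^2|$ over
an open subset of $T_0$ is a rational variety which dominates
$\mathcal{R}_{3,4}$. Now apply Lemma~\ref{quot}(3) to the pull-backs of
$\langle\mu\rangle$, $\Pi$ and $\langle\mu\rangle+\Pi$.
\end{proof}

\begin{pro}\label{conics}
The space $\A_4(1,4,4,4)$ is unirational.
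\end{pro}
\begin{proof}
Fix four points $x_1,\dots,x_4\in\PP^2$ in general position. Consider distinct
smooth conics $R,R'$ through them, linear forms $l,l'$, and sections $s$ of
$\cO_R(3x_1)$ and $s'$ of $\cO_{R'}(3x_1)$. We regard $s^2l$ and $s'^2l'$ as
sections of $\cO_R(4)$ and $\cO_{R'}(4)$, using identifications which depend
rationally on the conics. We require that they agree at the four points. These
are four linear conditions on $(l,l')$.

Call a solution good if $s,s',l,l'$ do not vanish at any $x_i$, the lines $l,l'$
are distinct, and they are transversal to $R,R'$ respectively. Good solutions
exist: choose $l,l',s$ general and find $s'$ by interpolation. At a good
solution the four conditions are independent. Indeed, each of $l$ and $l'$
contributes a hyperplane of $\C^4$, and the two hyperplanes coincide only if
$s^2/s'^2$, and hence $l'/l$, takes the same value at all $x_i$. So the good
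solutions form a rational variety of dimension $2+8+2$.

The quartic forms with restrictions $s^2l$ and $s'^2l'$ form an affine line.
The general one defines a smooth curve $C$ by Bertini's theorem, because
$R\cup R'$ is smooth at the base points of the pencil. We obtain a rational
variety $T$ of dimension $13$. On $C$ the two conics cut divisors $2E+p_1+p_2$
and $2E'+p_3+p_4$, with four distinct points $p_i$. Put $M=K_C-E$ and
$M'=K_C-E'$. Then $2M\sim p_1+p_2$ and $2M'\sim p_3+p_4$. This defines a map
\[
T\to\mathcal{R}_{3,4},\qquad \eta=M+M',\quad B=p_1+p_2+p_3+p_4 .
\]
The pair $(C,B)$ determines $M$ and $M'$ up to finitely many choices. The
divisors $E,E'$ lie on smooth conics, so they are not collinear and do not move.
Hence the conics and the frame $x_1,\dots,x_4$ are determined up to finitely
many choices too. What remains is the scaling of $s$, of $s'$ and of the
equation of $C$. So the fibers have dimension $3$, and the map is dominant.

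Let $\tilde p_i\in\tilde C$ be the point over $p_i$. The class
$\varepsilon=\tilde p_1+\tilde p_2-\pi^*M$ lies in $P$ and satisfies
$2\varepsilon=0$. The covering involution acts on the fibers of
$\cO(\tilde p_1+\tilde p_2)$ at the four fixed points with signs $(-,-,+,+)$.
On a pull-back from $C$ the four signs would be equal. Hence
$\varepsilon\notin K(L)$, and Lemma~\ref{quot}(2) applies.
\end{proof}

\section{Triple coverings of curves of genus five and the Prym
mapping}\label{s3}

\begin{block}\label{plane}
Let $R=\C[a,b,c,u]$, and let $H\subset\PP^3$ be the plane $u=0$. We identify
$\C^3$ with the subspace $u=0$ of $\C^4$. The binary cubic
$as^3+3bs^2t+3cst^2+at^3$ has, up to a constant, the discriminant
\[
\Delta=a^4-6a^2bc+4a(b^3+c^3)-3b^2c^2 .
\]
The curve $\Delta=0$ is the irreducible quartic with three cusps. The cusps are
the points $(1,\omega^j,\omega^{2j})$, and the curve has a finite group of
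projective automorphisms. The surface $Y:w^2=\Delta$ is a del Pezzo surface with
three $A_2$ points, so it is rational.

The binary cubic defines a smooth surface $\Sigma\subset H\times\PP^1$. It is
ruled over $\PP^1$ and is a triple covering of $H$. Let $h$ be the pull-back of
a line and $\varphi$ a ruling. Then $h^2=3$, $h\varphi=1$ and
$K_\Sigma=-2h+\varphi$. A curve of degree $6$ on $\Sigma$ has class
$nh+(6-3n)\varphi$ and satisfies $2p_a-2=13n-3n^2-12$. So its arithmetic genus
is at most $2$.
\end{block}

\begin{block}\label{family}
We construct quartic surfaces which have six singular points and restrict to
$\Delta$ on $H$. Choose three general points $(p_j,w_j)$ of $Y$, where
$p_j\in\C^3$ is normalized by $a=1$ and $w_j^2=\Delta(p_j)$. Define a bilinear
form $\beta$ on $\C^3$ by
\[
\beta(v,p_j)=\frac{d\Delta_{p_j}(v)}{2w_j}.
\]
Let $A$ be its alternating part. The numbers $A_{ij}=A(p_i,p_j)$, $i\neq j$, are
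nonzero in general, as one sees by changing the sign of one $w_j$.

Fix distinct constants $t_1,t_2,t_3$ and put $U(t)=\prod(t-t_j)$. For
$x_0\in\C^3$ and $c_j\in\C^*$ consider the twisted cubic $\Gamma$ given by
\[
X(t)=U(t)\cdot(x(t),1),\qquad x(t)=x_0+\sum_{j=1}^3\frac{c_jp_j}{t-t_j}.
\]
It meets $H$ in the points $p_j$. Let $\nu$ be the alternating form on $\C^4$
with $\nu(X(s),X(t))=(s-t)^3$. Then $\nu(p_i,p_j)=k_{ij}/c_ic_j$ with nonzero
constants $k_{ij}$. We require
\[
(c_1:c_2:c_3)=(A_{23}/k_{23}:A_{31}/k_{31}:A_{12}/k_{12}).
\]
This gives $A=\mu\,\nu|_{\C^3}$ for some $\mu\neq0$. Finally choose a quadratic
form $Q$ on $\C^4$ which extends $\frac12\beta(v,v)$, and put $f(t)=Q(X(t))$.
Notice that $Q(p_j)=w_j$. All these choices form a rational variety $T$ of
dimension $6+3+1+4=14$.

The covector $\nu(\,\cdot\,,X(t))$ kills $X(t)$ and $X'(t)$, so it is conormal
to $\Gamma$. Hence the conditions
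\begin{equation}\label{jet}
F(X(t))=f(t)^2,\qquad
dF_{X(t)}=2f(t)\bigl(dQ_{X(t)}+\mu\,\nu(\,\cdot\,,X(t))\bigr)
\end{equation}
define a section of $\cO(4)$ on the first infinitesimal neighborhood $2\Gamma$.
By the definition of $\beta$, it agrees with $\Delta$ to first order at the
points $p_j\in H$.

The conormal bundle of $\Gamma$ is $\cO_{\PP^1}(-5)^2$, so
$h^0(\cO_{2\Gamma}(4))=13+16=29$. Three non-collinear double points impose nine
conditions on plane quartics. So the compatible pairs of sections on $2\Gamma$
and $H$ form a space of dimension $29+15-9=35$. The space $R_4$, of dimension
$35$, injects into it, since no cubic surface is singular along $\Gamma$.
Therefore \emph{there is a unique quartic $F$ with $F|_H=\Delta$ which satisfies
\eqref{jet}}.

The surface $S:F=0$ is singular at the set $Z\subset\Gamma$ of zeros of $f$.
When $Q$ varies, $f$ varies by an arbitrary multiple of $U$ of degree at most
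$6$. So for general parameters $Z$ consists of six points outside $H$, in linear
general position. For the same reason, the variety $T'$ of parameters with a
marked point of $Z$ is irreducible and rational, and the variety of parameters
with two marked points is irreducible. Let $I\subset R$ be the ideal of $Z$, and
let $\mathcal{N}\subset\Delta+uR_3$ be the image of $T$.
\end{block}

\begin{lem}\label{nodes}
For general parameters the following hold.
\begin{enumerate}
\item The tangent space to $\mathcal{N}$ at $F$ is $uI_3$.
\item The singular locus of $S$ is $Z$, and its points are nodes.
\item No line of $S$ passes through a node.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1. The points of $Z$ are isolated singular points.} Suppose not.
Since $T'$ is irreducible, all six lie on the singular curve of $S$. The surface
$S$ is integral because $\Delta$ is irreducible, so this curve has degree at
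most $3$. It is therefore $\Gamma$ or a union of three skew lines. The first is
impossible by \eqref{jet}. In the second case $S$ would contain the quadric
through the three lines.

\emph{Step 2. Proof of (1).} By Step 1, $F$ determines $Z$ up to finitely many
choices. The set $Z$ determines $\Gamma$. It then determines $p_j,w_j,x_0,c_j$,
the sextic $f$ and the form $Q$ up to finitely many choices. Thus
$\dim\mathcal{N}=14$. If $z(F)$ is a singular point which varies with $F$,
differentiating $F(z(F))=0$ shows that all tangent vectors to $\mathcal{N}$
vanish at $z(F)$. So the tangent space is contained in $uI_3$, which has
dimension $14$.

\emph{Step 3. Proof of (2).} The cubics of $I_3$ generate the ideal sheaf of
$Z$. So the last argument shows that $S$ has no other singular point outside
$H$. A singular point on $H$ would be a cusp $y$ of $\Delta$ with $F_u(y)=0$ on
all of $\mathcal{N}$. By (1), every cubic of $I_3$ would vanish at $y$, which is
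false. In the direction $uG$, a point $z\in Z$ moves with a velocity $\dot z$
such that
\begin{equation}\label{move}
\operatorname{Hess}_z(F)\,\dot z=-d(uG)_z
\end{equation}
in the chart $u=1$. The right-hand side is arbitrary, so the Hessian is
nondegenerate.

\emph{Step 4. Proof of (3).} Two points of $Z$ are general points of $\Gamma$.
The line joining them therefore meets $H$ outside $\Delta$, and does not lie in
$S$. Suppose the general $S$ contains a line $l$ through exactly one node $z$.
Then $l$ moves with $F$. Take $G=\lambda Q'$, where $\lambda$ is a linear form
vanishing on $l$ and $Q'$ is a quadric through the other five nodes but not
through $z$. The motion $n\in H^0(\cO_l(1)^2)$ of $l$ in the direction $uG$
satisfies $dF(n)=-uG|_l=0$. The two normal derivatives of $F$ along $l$ are
cubic forms whose greatest common divisor has degree one. They have no linear
syzygy, so $n=0$. Hence $\dot z$ is tangent to $l$. But by \eqref{move} the
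vector $\dot z$ fills a plane when $\lambda$ varies. This is a contradiction.
\end{proof}

\begin{block}\label{cover}
Take a general point of $T'$ and translate the marked node to $(0,0,0,1)$. Then
$F=q_2u^2+2q_3u+\Delta$. By Lemma~\ref{nodes} the forms $q_2,q_3,\Delta$ have no
common zero. So the projection from the node is a finite double covering of $H$.
Its branch curve $C_0:q_3^2=q_2\Delta$ has five nodes and no other
singularities. The nodes are not collinear, so $C_0$ is irreducible. Its
normalization $C$ has genus $5$. The curve $C_0$ avoids the cusps of $\Delta$,
since $q_3=F_u/2$ does not vanish there.

The square roots of $q_2$ and of $\Delta$ define the same double covering
$\tilde C\to C$. It is \'etale, because $q_2$ and $\Delta$ have no common zero
on $C_0$. It is connected. Otherwise $C$ would be birational to a sextic on the
smooth quadric $w^2=q_2$, and would have genus at most $4$. The double solid
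$w^2=F$ is birational to a conic bundle over $H$ with discriminant covering
$\tilde C\to C$. If $\tilde X$ is the blow-up of its six nodes, then the
intermediate Jacobian $J(\tilde X)$ is the Prym variety $P$ of $\tilde C\to C$
(\cite{Be,Cl}, see also \cite{CPS}). It is a principally polarized fourfold.

Let $E$ be the normalization of $\Sigma\times_HC$. The local monodromies of the
triple covering $E\to C$ have order at most $2$, since $C_0$ avoids the cusps.
They are even, since the discriminant covering is $\tilde C$. So $E\to C$ is
\'etale. If $E$ were disconnected, then $\Sigma$ would contain a curve of degree
$6$ birational to $C$, contrary to (\ref{plane}). Hence the monodromy group is
$S_3$. The Galois closure is an \'etale cyclic triple covering of $\tilde C$. It
corresponds to a subgroup of order $3$ of $J(\tilde C)$ on which the involution
acts by $-1$. \emph{So the rational variety $T'$ carries a family of principally
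polarized fourfolds $P$ with a subgroup of order $3$.}
\end{block}

\begin{block}\label{kappa}
We now compute the differential of the Prym mapping. Let $W$ be the blow-up of
$\PP^3$ at $Z$, with exceptional divisor $E_Z$, and let $\tilde S\subset W$ be
the $K3$ surface which resolves $S$. Put $\mathcal{L}=\cO(2)\otimes\cO(-E_Z)$.
Then $\tilde S\in|\mathcal{L}^2|=|-K_W|$, $H^0(\mathcal{L})=I_2$, and $\tilde X$
is the double covering of $W$ branched along $\tilde S$.

Let $\fJ\subset I$ be the Jacobian ideal of $F$. The partial derivatives give an
exact sequence
\[
0\to\mathcal{D}\to\cO(1)^4\to\mathcal{I}_Z(4)\to0 .
\]
Here $\mathcal{D}$ is the sheaf of vector fields tangent to $S$, which is the
direct image of $T_W(-\log\tilde S)$. The connecting homomorphisms, followed by
restriction to $\tilde S$, give maps
\[
\kappa:I_{4+k}\to H^1(\tilde S,T_{\tilde S}(k)).
\]
They commute with multiplication by elements of $R$ and vanish on $\fJ$. For
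$k=0$, $\kappa$ is up to sign the Kodaira--Spencer map of the family of
six-nodal quartics. Its kernel is $\fJ_4$. Indeed
$I_4/\fJ_4=H^1(\mathcal{D})$ injects into $H^1(T_W(-\log\tilde S))$, which
injects into $H^1(T_{\tilde S})$ because
$H^1(T_W(-\tilde S))=H^1(\Omega^2_W)=0$. We denote by a dot the cup product
$H^1(T_{\tilde S}(k))\times H^1(T_{\tilde S}(-k))\to\C$.
\end{block}

\begin{lem}\label{yukawa}
There is a linear map $I_2\to H^{2,1}(\tilde X)$, $Q_1\mapsto\alpha_{Q_1}$, with
the following property. The derivative of the periods in the direction
$G\in I_4$, regarded as a symmetric bilinear form on $H^{2,1}(\tilde X)$, takes
on $(\alpha_{Q_1},\alpha_{Q_2})$ the value $\kappa(G)\cdot\kappa(Q_1Q_2)$, up to
a nonzero constant.
\end{lem}
\begin{proof}
The anti-invariant part of $H^q(\Omega^p_{\tilde X})$ is
$H^q(\Omega_W^p(\log\tilde S)\otimes\mathcal{L}^{-1})$ (\cite{EV}, \S3). The
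derivative of the periods is contraction with the Kodaira--Spencer class
$\kappa_W\in H^1(T_W(-\log\tilde S))$. Since $K_W+\tilde S=0$, we have
$\Omega_W^2(\log\tilde S)\cong T_W(-\log\tilde S)$. Under this isomorphism the
residue map to $\Omega^1_{\tilde S}\cong T_{\tilde S}$ becomes restriction.

Let $\alpha_{Q_1}$ be the image of $Q_1|_{\tilde S}$ under the connecting
homomorphism of
\[
0\to T_W(-\log\tilde S)\otimes\mathcal{L}^{-1}\to T_W\otimes\mathcal{L}^{-1}
\to\mathcal{L}|_{\tilde S}\to0 .
\]
The Serre dual of this homomorphism is the residue map. So the pairing of
$\alpha_{Q_1}$ with $\kappa_W\lrcorner\,\alpha_{Q_2}$ is, up to a nonzero
constant, the class
$Q_1\,\kappa(G)\lrcorner\res\alpha_{Q_2}\in H^2(\cO_{\tilde S})$. Now
$\res\alpha_{Q_2}=\partial Q_2$, where $\partial$ is the connecting homomorphism
of the twisted normal sequence of $\tilde S\subset W$. Finally
$Q_1\partial Q_2=\partial(Q_1Q_2)=\pm\kappa(Q_1Q_2)$.
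\end{proof}

\begin{pro}\label{dominant}
The Prym mapping $T'\dashrightarrow\A_4(1,1,1,1)$ is dominant.
\end{pro}
\begin{proof}
The space $S^2I_2$ has dimension $10$. By Lemmas~\ref{nodes}(1) and
\ref{yukawa}, it suffices to show that for no nonzero $q\in S^2I_2$ the class
$\kappa(q)$ is orthogonal to $\kappa(uI_3)$.

\emph{Step 1. Dimensions.} Let $\zeta$ be a linear vector field on $\C^4$ such
that $\zeta(F)$ is divisible by $u$. Its $u$-component vanishes at the three
cusps, since $F_u$ does not. Hence that component vanishes on $H$. Then
$\zeta|_H$ is a linear vector field which kills $\Delta$, so it is zero. Thus
$\zeta$ is $u$ times a constant field. As $S$ is not a cone, it follows that
$\dim\fJ_4=16$ and $\dim(uI_3\cap\fJ_4)=4$. So $V=\kappa(I_4)$ has dimension
$29-16=13$, and $\kappa(uI_3)$ has dimension $10$.

In $H^1(T_{\tilde S})\cong H^{1,1}(\tilde S)$ the space $V$ is orthogonal to the
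hyperplane class and to the six exceptional curves. By dimension it is their
orthogonal complement. So the cup product on $V$ is nondegenerate.

\emph{Step 2. Three vector fields.} A direct computation shows that the
following quadratic vector fields, written in the coordinates $a,b,c$, kill
$\Delta$:
\begin{align*}
\xi_0&=(3bc,\ ab+2c^2,\ ac+2b^2),\\
\xi_1&=(3ac,\ 2a^2+bc,\ 4ab-c^2),\\
\xi_2&=(3ab,\ 4ac-b^2,\ 2a^2+bc).
\end{align*}
Let $\Xi$ be their span. For $\xi\in\Xi$ the form $G_\xi=\xi(F)/u$ lies in
$I_4$. For every $G\in I_3$ we have
\[
\kappa(uG)\cdot\kappa(G_\xi)=\kappa(G)\cdot\kappa(\xi(F))=0 .
\]

\emph{Step 3. If $G_\xi=q+\zeta(F)$ with $q\in S^2I_2$ and $\zeta$ linear, then
$\xi=0$.} The form $q$ vanishes to order two along $Z$, and the Hessians are
nondegenerate. So the rational vector fields $\xi/u$ and $\zeta$ on $\PP^3$
agree at the points of $Z$.

In the chart $u=1$ take affine coordinates $y_1,y_2,y_3$ with origin $x_0$ and
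basis $c_jp_j$. On $\Gamma$ we have $y_i=1/(t-t_i)$. To a vector field $v$
associate the differentials on $\Gamma$
\[
\rho_i(v)=\frac{(t-t_i)\,U(t)\,v(y_i)}{f(t)}\,dt,\qquad i=1,2,3 .
\]
One has $\zeta(y_i)=l(y)+y_il'(y)$ with $l,l'$ affine. So the numerator of
$\rho_i(\zeta)$ is a polynomial of degree at most $4$, and the residues of
$\rho_i(\zeta)$ along $Z$ add up to zero. The same then holds for
$\rho_i(\xi/u)$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $\xi^i$ be the $i$-th component of $\xi$ in
the basis $c_jp_j$. Since $f=U^2Q(x(t),1)$, the only poles of $\rho_i(\xi/u)$
outside $Z$ are $t_j$ and $t_k$. The residues there are
\[
\frac{1}{t_j-t_k}\,\frac{\xi^i(p_j)}{w_j}\qquad\text{and}\qquad
\frac{1}{t_k-t_j}\,\frac{\xi^i(p_k)}{w_k}.
\]
Their sum must vanish. Hence
\begin{equation}\label{det}
\det\Bigl(p_j,\ p_k,\ \frac{\xi(p_j)}{w_j}-\frac{\xi(p_k)}{w_k}\Bigr)=0
\qquad\text{for all } j\neq k .
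\end{equation}

These are three linear equations on $\Xi$, and they depend only on a point of
the irreducible variety $Y^3$. It suffices to find one point at which they have
no nonzero solution. Take $p_j=(a,\omega^jb,\omega^{2j}c)$ with $a,b,c$ general,
and take the $w_j$ equal. The solution space is then stable under
$\operatorname{diag}(1,\omega,\omega^2)$. The fields $\xi_0,\xi_1,\xi_2$ are
eigenvectors with distinct eigenvalues, so it suffices to test each of them. The
plane spanned by $p_1,p_2$ is the kernel of the covector $(1/a,1/b,1/c)$. On
$\xi_n(p_1)-\xi_n(p_2)$, $n=0,1,2$, this covector takes the values
$\omega-\omega^2$ times
\[
\frac{2(c^3-b^3)}{bc},\qquad\frac{4(ab-c^2)}{c},\qquad\frac{4(b^2-ac)}{b}.
\]
None is zero, which proves the claim.

\emph{Step 4. Conclusion.} By Step 3 with $q=0$, the classes $\kappa(G_\xi)$
form a space of dimension $3$. By Steps 1 and 2 this space is the orthogonal
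complement of $\kappa(uI_3)$ in $V$. Suppose that it contains $\kappa(q)$ for
some $q\in S^2I_2$. Step 3 then gives $q=\zeta(F)$, with $\zeta$ vanishing at
the points of $Z$. So $\zeta$ is a multiple of the Euler field, and
$q=\lambda F$ in $R_4$.

Let $N\subset I_2$ be the net of quadrics through $\Gamma$. Write
$q=\lambda'Q^2+QQ'+q'$ with $Q'\in N$ and $q'\in S^2N$. By \eqref{jet} we get
$\lambda'=\lambda$ and $dQ'_{X(t)}=2\lambda\mu\,\nu(\,\cdot\,,X(t))$. So a
symmetric bilinear form equals an alternating one, and both vanish. Since
$\mu\neq0$, this gives $Q'=0$ and $\lambda=0$. The three quadrics which span $N$
are algebraically independent, so $q'=0$ as well.
\end{proof}

\begin{thm}\label{three}
The spaces $\A_4(1,3,3,3)$ and $\A_4(1,1,1,3)$ are unirational.
\end{thm}
\begin{proof}
Combine (\ref{cover}), Proposition~\ref{dominant}, Lemma~\ref{quot}(1) and
\eqref{dual}.
\end{proof}

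\section{Theta series and holomorphic forms}\label{s4}

\begin{block}
Let $\OO$ be the real octonions, with norm $N$ and inner product
$(x,y)=N(x+y)-N(x)-N(y)$. Let $\fo\subset\OO$ be Coxeter's ring of integral
octonions. As a lattice it is $E_8$ (see \cite{CS}). We say that a lattice
$L\subset\fo\otimes\Q$ has \emph{scale} $n$ if it is even unimodular for the
inner product $(\ ,\ )/n$. For example $\fo s$ has scale $N(s)$ for every
nonzero $s\in\fo$. The Gram matrix of a tuple $x$ of vectors is denoted by
$\Gr(x)$.
\end{block}

\begin{lem}\label{chain}
Let $L$ have scale $n$, let $k$ be a positive integer, and let $B\subset L$ be a
subgroup with $N(B)\subset nk\Z$. Then $B$ lies in a sublattice of $L$ of scale
$nk$. If $k$ is squarefree and $B$ is generated by a primitive vector, the
number of such sublattices depends only on $k$.
\end{lem}
\begin{proof}
For a prime $p$ the quadratic space $(L/pL,N/n)$ is split. The sublattices of
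scale $np$ are the preimages of its maximal totally singular subspaces. This
gives the first claim, by induction on the number of prime factors of $k$. The
second follows from Witt's theorem, applied at each prime.
\end{proof}

\begin{pro}\label{theta}
Let $g\geq4$ and $m=g-3$. Let $h$ be a polynomial on $\OO^4$ which is harmonic
in the first variable and satisfies $h(yA)=\det(A)^mh(y)$ for all $A\in GL_4$.
Let $L_1\supset\dots\supset L_g$ be lattices of scales $d_1,\dots,d_g$. For
$Z\in\mathfrak{H}_g$ and a $g\times4$ matrix $t$ put
\[
\theta(Z;t)=\sum_{x\in L_1\times\dots\times L_g}h(xt)\,e^{\pi i\tr(\Gr(x)Z)} .
\]
If $\theta\neq0$, then $\A_g(D)$ has a nonzero holomorphic form of degree
$4g-6$.
\end{pro}
\begin{proof}
By its equivariance $h$ is pluriharmonic, and so is $x\mapsto h(xt)$. We claim
that
\begin{equation}\label{modular}
\theta(\gamma Z;t)=\det(j)^4\,\theta(Z;{}^{t}\!j\,t)
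\qquad\text{for }\gamma\in\Gamma_D,
\end{equation}
where $j=j(\gamma,Z)$ is the usual matrix factor of automorphy. It suffices to
check the generators of Lemma~\ref{gen}. For translations the formula holds
because $(x_i,x_i)\in2d_i\Z$, and $(x_i,x_k)\in d_i\Z$ for $i<k$. For a
pluriharmonic polynomial $P$ of even degree, the Fourier transform of
$P(x)e^{\pi i\tr(\Gr(x)Z)}$ is
$\det(Z)^{-4}P(xZ^{-1})e^{-\pi i\tr(\Gr(x)Z^{-1})}$ (see \cite{KV}). The lattice
$L_i$ has dual $d_i^{-1}L_i$ and covolume $d_i^4$. So Poisson summation gives
\[
\theta(Z;t)=\det(DZ)^{-4}\,\theta(\sigma Z;(ZD)^{-1}t),
\]
which is \eqref{modular} for $\sigma$.

The polynomials $\phi(t)$ with $\phi(tA)=\det(A)^m\phi(t)$ form the irreducible
representation of $GL_g$ with highest weight $(m,m,m,m,0,\dots,0)$. Hence
$\theta$ is a vector-valued modular form of weight
$(g+1,g+1,g+1,g+1,4,\dots,4)$. This representation occurs in
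$\wedge^{4g-6}S^2\C^g$. A highest weight vector is the wedge product of the
monomials $z_iz_k$ with $i\leq k$ and $i\leq4$. So $\theta$ defines a
$\Gamma_D$-invariant holomorphic form of degree $4g-6$ on $\mathfrak{H}_g$.

Invariant holomorphic forms of degree less than $g(g+1)/2$ extend to every
smooth projective model of the quotient \cite{FP}. This covers $g\geq5$. A form
of top degree extends if it is given by a cusp form (\cite{Fr}, Kap.~III). So
let $g=4$. The group $Sp_8(\Q)$ is generated by the rational translations and
$Z\mapsto-Z^{-1}$. By Poisson summation, every rational transform of $\theta$ is
therefore a series of the same kind, with the same $h$ and a periodic weight
function on some lattice. Since $h$ vanishes on linearly dependent quadruples,
only definite matrices occur in it. So $\theta$ is a cusp form.
\end{proof}

\begin{block}\label{cayley}
Fix $s\in\fo$ with $N(s)=d>0$, and put $x\circ y=(s\bar y)x/\sqrt d$. Then
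$N(x\circ y)=N(x)N(y)$ and $x\circ x=N(x)s/\sqrt d$. Define
\begin{multline*}
\Phi(x_1,x_2,x_3,x_4)=2(x_1\circ x_3,\,x_2\circ x_4)\\
-(x_1,x_2)(x_3,x_4)-(x_1,x_3)(x_2,x_4)+(x_1,x_4)(x_2,x_3).
\end{multline*}
This is a Cayley form in the sense of Harvey and Lawson \cite{HL}. We verify the
properties we need.
\end{block}

\begin{lem}\label{phi}
\begin{enumerate}
\item The form $\Phi$ is alternating, and $\Phi(x)^2\leq\det\Gr(x)$. Equality
holds if $s$ and all the $x_i$ lie in one quaternion subalgebra.
\item Let $C_m$ be the Gegenbauer polynomial of degree $m$ and index $3/2$,
normalized by $C_m(1)=1$, and let $\delta(x)=\sqrt{\det\Gr(x)}$. Then
$h_m=\delta^mC_m(\Phi/\delta)$ is a polynomial. It is harmonic in $x_1$ and
satisfies $h_m(xA)=\det(A)^mh_m(x)$.
\item For $x\in\fo\times\fo\times\fo s\times\fo s$, the number $\Phi(x)$ is an
integer whose class modulo $2d$ depends only on $\Gr(x)$.
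\end{enumerate}
\end{lem}
\begin{proof}
(1) Polarizing the identity for the norm gives
\[
(x\circ y,x\circ z)=(y\circ x,z\circ x)=N(x)(y,z).
\]
It follows that $(s/\sqrt d,\,y\circ z)=(y,z)$. With these formulas one sees
that $\Phi$ vanishes if $x_1=x_2$, if $x_3=x_4$ or if $x_1=x_3$. So $\Phi$ is
alternating.

Write $\Phi(x)=(x_1,w)$, where $w$ depends on $x_2,x_3,x_4$ and is orthogonal to
them. We claim that $(w,w)=\det\Gr(x_2,x_3,x_4)$. We may assume that
$x_2,x_3,x_4$ are pairwise orthogonal. Then $w=2r^*(x_2\circ x_4)$, where $r^*$
is the adjoint of the similitude $r(y)=y\circ x_3$. So
$N(w)=4N(x_2)N(x_3)N(x_4)$, which is the claim. The inequality follows. A
quaternion subalgebra which contains $s,x_2,x_3,x_4$ is stable under $\circ$ and
$r^*$, so it contains $w$. This gives the case of equality.

(2) The polynomial $C_m$ has the parity of $m$. Hence $h_m$ is a polynomial with
the stated equivariance. Let $x_2,x_3,x_4$ be independent, and let $x_1'$ be the
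component of $x_1$ in their orthogonal complement. Then $\delta=|x_1'||w|$ and
$\Phi=(x_1',w)$. The complement has dimension $5$, so $h_m$ is a zonal harmonic
on it.

(3) Let $x_3=y_3s$ and $x_4=y_4s$ with $y_3,y_4\in\fo$. The first term of $\Phi$
is then $2d\,(\bar y_3x_1,\bar y_4x_2)$, which lies in $2d\Z$.
\end{proof}

\begin{thm}\label{forms}
Suppose that $g=4$ and $d_3/d_2\geq3$, or that $g\geq5$ and $d_{g-1}\neq d_2$.
Then $\A_g(D)$ has a nonzero holomorphic form of degree $4g-6$.
\end{thm}
\begin{proof}
Put $d'=d_2/d_1$, $d=d_{g-1}/d_2$ and $d''=d_g/d_{g-1}$.

\emph{Step 1. Reductions.} Holomorphic forms pull back, so we may fold as in
(\ref{fold}). Let $\ell=2$ if $d$ has an odd prime factor, and $\ell=3$
otherwise. Folding at $\ell$, we achieve that $\ell^2$ does not divide $d'dd''$.
At another prime, if $n_2-n_1\geq2$, folding replaces $n_1$ by $n_1+2$ and
leaves the other exponents alone. The same can be done at the upper end. So we
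may also assume that $d'$ and $d''$ are squarefree. The part of $d$ prime to
$\ell$ has not changed. Hence one of the following holds:
\[
\text{(a)}\quad d>\ell,\qquad\qquad
\text{(b)}\quad d=2,\ \ell=3,\ g\geq5 .
\]
We normalize $D$ by $d_2=1$.

\emph{Step 2. A quadruple of small determinant.} The ring $\fo$ contains a
maximal order $K$ of the definite quaternion algebra of discriminant $\ell$. It
is generated by a unit $\varrho$ of order $3$ and a unit $\iota$ with
$(\iota,1)=0$ and $(\iota,\varrho)=3-\ell$. As a lattice, $K$ is $D_4$ for
$\ell=2$ and $A_2\oplus A_2$ for $\ell=3$. Its determinant is $\ell^2$, it has
no proper even overlattice, and its left ideals are principal.

We claim that there are a basis $v=(v_1,\dots,v_4)$ of $K$ and an element
$s\in K$ with $N(s)=d$ such that
\[
d'\mid N(v_1),\qquad v_3,v_4\in Ks,\qquad dd''\mid N(v_4).
\]
Let $p^k$ be the exact power of a prime $p$ in $n=d'dd''$. If $p\neq\ell$, then
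$K/p^kK\cong M_2(\Z/p^k)$, and $N$ is the determinant. We take the matrix units
as a basis, with $v_3,v_4$ spanning a left ideal. If $p=\ell$, then $k=1$, and
$K/\ell K$ has a two-dimensional ideal on which $N$ vanishes. We choose a basis
such that this ideal is spanned by $v_1,v_2$ if $\ell\mid d'$, and by $v_3,v_4$
otherwise. The map $SL_4(\Z)\to SL_4(\Z/n)$ is surjective. So after multiplying
$v_2$ by a unit of $\Z/n$ these bases lift to a basis of $K$. Now
$\Z v_3+\Z v_4+dK$ is a left ideal of index $d^2$. It equals $Ks$ for some $s$
with $N(s)=d$, and the claim follows.

\emph{Step 3. A nonzero sum.} Use this $s$ in (\ref{cayley}). Let $\mathcal{X}$
be the finite set of $x\in\fo\times\fo\times\fo s\times\fo s$ with
$\Gr(x)=\Gr(v)$. It contains $v$. By Lemma~\ref{phi}, $\Phi(v)=\pm\ell$, and
every $x\in\mathcal{X}$ satisfies
\[
|\Phi(x)|\leq\ell,\qquad\Phi(x)\equiv\Phi(v)\pmod{2d}.
\]
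For $m\geq1$ put
\[
c_m=\sum_{x\in\mathcal{X}}h_m(x)
=\Phi(v)^m\sum_{x\in\mathcal{X}}C_m\bigl(\Phi(x)/\Phi(v)\bigr).
\]
We show that $c_{g-3}\neq0$. In case (a) we have $\Phi(x)=\Phi(v)$ for all
$x\in\mathcal{X}$, and there is nothing more to prove.

In case (b) the ratio $\Phi(x)/\Phi(v)$ is $1$ or $-1/3$. Let $n_+>0$ and $n_-$
be the numbers of quadruples of the two kinds. The number $c_1$ is a Fourier
coefficient of the theta series of $h_1$ and the chain $\fo,\fo,\fo s,\fo s$,
which has type $(1,1,2,2)$. This series vanishes by Propositions~\ref{theta} and
\ref{steiner}. As $C_1(z)=z$, we get $n_-=3n_+$. Hence
\[
c_m=\Phi(v)^m\,n_+\bigl(1+3C_m(-\tfrac13)\bigr).
\]
One has $C_2(-\frac13)=-\frac19$. For $m>2$ we use Laplace's integral
\[
C_m(z)=\frac2\pi\int_0^\pi\bigl(z+i\sqrt{1-z^2}\cos\psi\bigr)^m
\sin^2\psi\,d\psi .
\]
It gives
\[
|C_m(-\tfrac13)|<\frac2\pi\int_0^\pi
\Bigl(\frac19+\frac89\cos^2\psi\Bigr)\sin^2\psi\,d\psi=\frac13 .
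\]
So $c_m\neq0$ for all $m\geq2$.

\emph{Step 4. The theta series.} Let $m=g-3$, $L_2=\fo$ and $L_{g-1}=\fo s$.
Choose the lattices between them by Lemma~\ref{chain}. Let $L_g$ run over the
sublattices of $\fo s$ of scale $dd''$. Let $L_1$ run over the overlattices of
$\fo$ of scale $1/d'$; equivalently, $d'L_1$ runs over the sublattices of $\fo$
of scale $d'$. Consider the sum of the theta series of $h_m$ over all these
chains. Let $t$ select the columns $1,2,g-1,g$, and take the Fourier coefficient
at
\[
\Gr(v_1/d',\,v_2,\,0,\dots,0,\,v_3,\,v_4).
\]
The tuples which contribute are $(x_1/d',x_2,0,\dots,0,x_3,x_4)$ with
$x\in\mathcal{X}$. Each is counted once for every pair $(L_1,L_g)$ with
$x_1\in d'L_1$ and $x_4\in L_g$.

The span of $x$ is isometric to $K$, so it is primitive in $\fo$. Hence $x_1$ is
primitive in $\fo$, and $x_4$ is primitive in $\fo s$. By Lemma~\ref{chain} the
number of pairs is positive and independent of $x$. So the coefficient is a
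positive multiple of $c_m$. One of the theta series is therefore nonzero, and
Proposition~\ref{theta} applies.
\end{proof}

\begin{thm}\label{main}
Let $D=(1,d_2,d_3,d_4)$ with $d_4\leq4$. If $D=(1,1,3,3)$ or $(1,1,4,4)$, then
$\A_4(D)$ has positive geometric genus. In all other cases it is unirational.
\end{thm}
\begin{proof}
The first statement is a case of Theorem~\ref{forms}. Up to the duality
\eqref{dual} the other types are
\begin{gather*}
(1,1,1,1),\quad(1,2,2,2),\quad(1,1,2,2),\quad(1,2,4,4),\\
(1,2,2,4),\quad(1,4,4,4),\quad(1,3,3,3).
\end{gather*}
The first two are treated in \cite{Cl} and \cite{BCV}. The others are covered by
Propositions~\ref{steiner} and \ref{conics} and by Theorem~\ref{three}.
\end{proof}

\noindent
Proposition~\ref{steiner} and Theorem~\ref{forms} also settle the following
infinite family completely.

\begin{cor}
Let $a,b,d\geq2$, and let $D=(1,\dots,1,d,\dots,d)$ have $a$ entries $1$ and $b$
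entries $d$. Then $\A_{a+b}(D)$ is unirational if and only if $a=b=d=2$.
\end{cor}

\begin{cor}\label{cyclic}
If $g\geq5$ and $\A_g(D)$ is rationally connected, then $\A_g(D)$ is isomorphic
to $\A_g(1,\dots,1,n)$ with $n=d_g/d_1$.
\end{cor}
\begin{proof}
By Theorem~\ref{forms} we may write $D=(1,d',\dots,d',d'd'')$. Suppose a prime
$p$ divides both $d'$ and $d''$, and let $k=v_p(d')$. Folding at $p$ about $k$
gives a type with two exponents smaller than $k$ and $g-2$ exponents equal to
$k$. Theorem~\ref{forms} applies to that type, which is a contradiction. So $d'$
and $d''$ are coprime. Now apply the first operation of (\ref{fold}) at each
prime which divides $d'$.
\end{proof}

\end{document}
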